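# Walk at equal speed: a short proof for the Fréchet distance when one curve is c-packed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradi, van der Hoog, van der Horst and Ophelders showed that the continuous Fréchet distance of two curves in $\mathbb R^d$, with $N$ vertices in total, can be $(1+\varepsilon)$-approximated in $O(d\,c\,\frac N\varepsilon\log\frac N\varepsilon)$ time if one curve is $c$-packed. We give a shorter, self-contained proof consisting of two elementary lemmas and one bisection loop. The key observation is that walking along any two curves at equal speed gives a $2N$-approximation. The proof also improves the running time to $O(d\,c\,N(\frac1\varepsilon+\log N))$.

## 1. Introduction

Let $P:[1,n]\to\mathbb R^d$ and $Q:[1,m]\to\mathbb R^d$ be polygonal curves with $n$ and $m$ vertices, and let $N=n+m$. Repeated vertices are allowed, so we may assume $n,m\ge2$.

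A *traversal* is a pair of continuous non-decreasing surjections $\alpha:[0,1]\to[1,n]$ and $\beta:[0,1]\to[1,m]$. We picture it as two walkers, one on each curve. Its *cost* is $\max_\tau\|P(\alpha(\tau))-Q(\beta(\tau))\|$. The *Fréchet distance* $d_F(P,Q)$ is the minimum cost of a traversal. Throughout, we write
$$D=d_F(P,Q).$$

A curve is *$c$-packed* if its length inside every ball $B(z,r)$, counted with multiplicity, is at most $cr$. We take $c\ge1$, which is automatic unless the curve is a single point. Running times refer to the usual real RAM with square roots.

**Theorem.** *Let $\varepsilon\in(0,1]$, and suppose that $P$ or $Q$ is $c$-packed. A deterministic algorithm, which knows neither $c$ nor which curve is packed, computes a value $U$ with $D\le U\le(1+\varepsilon)D$ in time*
$$O\Big(d\,c\,N\Big(\frac1\varepsilon+\log N\Big)\Big).$$

This implies the main theorem of Conradi et al. [6, Theorem 1], which is the same statement with running time $O(d\,c\,\frac N\varepsilon\log\frac N\varepsilon)$.

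### Previous results

When **both** curves are $c$-packed and $d$ is fixed, Driemel, Har-Peled and Wenk [7] achieved time $O(cN/\varepsilon+cN\log N)$. Bringmann and Künnemann [3] improved the dependence on $\varepsilon$ to roughly $1/\sqrt\varepsilon$. Blank, Driemel, Har-Peled and Richter [2] recently removed the $\log N$ term, obtaining $O(\frac{cN}{\sqrt\varepsilon}\log^2\frac1\varepsilon)$.

When only **one** curve is $c$-packed, Gudmundsson, Mai and Wong [8] gave a near-linear algorithm for constant $c$, $\varepsilon$ and $d$, based on range searching. To my knowledge, [6] has both the best bound and the simplest proof so far. That proof has two parts.

* **Counting cells.** It imports from [7] the lemma that simplification preserves packedness. It proves by an orthogonal projection argument that the long edges of the other curve form a packed set. It then counts free-space cells in three further lemmas.
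* **Searching for $D$.** It imports the $2^{O(N)}$-approximation of Bringmann and Mulzer [4]. A search from so poor an estimate may try thresholds far below $D$, where the cell bound is too weak. The algorithm therefore uses a decider that can time out, inside an exponential search and a binary search, all inside a loop that guesses $c$.

Conradi et al. observe that a polynomial-factor estimate makes the search much easier. However, the estimates available to them come from involved algorithms. Using that of Colombe and Fox [5], they obtain only a weaker theorem, with a $2^{O(d)}N$ term in the running time.

### What is new

1. **The initial estimate is elementary.** Walking along both curves at equal speed gives a $2N$-approximation in $O(dN)$ time (Lemma 1). This replaces [4] and [5]. I know of no earlier source for this observation, although it is simple enough that it may have been noticed before.
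2. **The cells are counted directly.** Lemma 2 charges every visited cell to length on the original packed curve. We never need to show that another curve or set of edges is packed.
3. **The search is one bisection loop.** It has no time-outs and does not guess $c$. Its analysis makes $1/\varepsilon$ and $\log N$ add rather than multiply.

We keep the free-space test of Alt and Godau [1], run on greedily simplified curves as in [7]. Section 3 recalls both in full. The idea that long edges of one curve force length onto the other comes from [6], extending [7]. Increasing the accuracy as the search narrows is a standard device; compare the refinement step in [2].

The only facts about $d_F$ used without proof are standard ones: it satisfies the triangle inequality, and the minimum in its definition is attained.

## 2. Walking at equal speed

Let $\hat P(s)$ be the point of $P$ at arc length $s\ge0$ from its start, or the last vertex if $s$ exceeds the length of $P$. Define $\hat Q(s)$ in the same way, and put
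$$U_0=\max_{s\ge0}\|\hat P(s)-\hat Q(s)\|.$$

**Lemma 1.** *For any two polygonal curves, $D\le U_0\le 2ND$, and $U_0$ can be computed in $O(dN)$ time.*

*Proof.* Merge the two sorted lists of arc-length positions of the vertices. Between consecutive positions, $\hat P-\hat Q$ is affine, so its norm is convex. The maximum is therefore attained at one of these $N$ positions, and one scan finds it. Since $U_0$ is the cost of a traversal, $U_0\ge D$.

For the upper bound, fix a traversal of cost $D$. Cut it whenever a walker first reaches one of the $N-4$ interior vertices. This gives at most $N-3$ phases, in each of which each walker moves forward along a single edge.

During any part of a phase, the walkers cover two segments whose start points are within $D$ of each other, and whose end points are too. The lengths of these segments thus differ by at most $2D$. Summing over phases, the total distances $s$ and $t$ walked on $P$ and $Q$ satisfy, at every moment,
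$$|s-t|\le 2(N-3)D.$$
Since $\hat Q$ is 1-Lipschitz,
$$\|\hat P(s)-\hat Q(s)\|\le\|\hat P(s)-\hat Q(t)\|+|t-s|\le D+2(N-3)D\le 2ND.$$
By symmetry we may assume that $P$ is at least as long as $Q$. Then $s$ takes every value up to the length of $P$, beyond which $\hat P$ and $\hat Q$ are both constant. Hence $U_0\le2ND$. ∎

## 3. Two standard tools

### Simplification [7]

Let $R$ be a curve with vertices $r_1,\dots,r_k$, and let $\mu>0$. Keep $r_1$. Then scan the vertices, keeping each one that is at distance at least $\mu$ from the last one kept. Always keep $r_k$. The kept vertices form a curve $R_\mu$, computed in $O(dk)$ time.

Each edge $e=r_ir_j$ of $R_\mu$ replaces a subcurve $R_e=R[i,j]$, and the following hold.

* **(S1)** $R_e$ has length at least $\mu$, unless $e$ is the last edge.
* **(S2)** $d_F(e,R_e)\le\mu$, and hence $d_F(R,R_\mu)\le\mu$.

Property (S1) is immediate. For (S2), the walker on $e$ waits at $r_i$ while the other walks to $r_{j-1}$, staying inside $B(r_i,\mu)$. Then both move linearly to $r_j$.

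### The free-space test [1]

To decide whether two polygonal curves have Fréchet distance at most $\delta$, call a point of their parameter rectangle *free* if the two corresponding curve points are within distance $\delta$. We must decide whether a monotone path of free points joins the bottom-left and top-right corners. If either corner is not free, the answer is no.

The rectangle has one *cell* $(e,f)$ for each edge $e$ of the first curve and each edge $f$ of the second. The free part of a cell is convex. So, given the possible entry points on the bottom and left sides, a path can leave at exactly those free points of the top and right sides that lie weakly above and to the right of an entry point. These exits form at most one interval per side, found in $O(d)$ time by solving a quadratic equation.

Start at the bottom-left corner of the first cell. Each visited cell passes its non-empty exit intervals to its upper and right neighbours, and only cells that receive an interval are visited. The answer is yes exactly when the last cell is visited.

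Process the visited cells one antidiagonal at a time, from left to right. The list for the next antidiagonal is then produced in order, with duplicates adjacent. The test therefore takes $O(d)$ time per visited cell.

Every visited cell $(e,f)$ has a free point on its bottom or left side. Writing $p$ and $q$ for the first vertices of $e$ and $f$, this says
$$\operatorname{dist}(q,e)\le\delta\qquad\text{or}\qquad\operatorname{dist}(p,f)\le\delta.\tag{1}$$

## 4. Counting cells

**Lemma 2.** *Suppose that $P$ or $Q$ is $c$-packed. Let $U\ge D$ and $\mu,\delta\in(0,U]$. Then the test of whether $d_F(P_\mu,Q_\mu)\le\delta$ visits at most $9cNU/\mu$ cells.*

*Proof.* We count the cells satisfying (1). That condition is symmetric in the two curves, so assume that $P$ is $c$-packed. We use packedness only through the following fact.

> $(\ast)$ If $k$ subcurves of $P$ have non-overlapping parameter intervals, and each has length at least $\ell>0$ and meets $B(z,r)$, then $k\le c(1+r/\ell)$.

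Indeed, each such subcurve has length at least $\ell$ inside $B(z,r+\ell)$, so $k\ell\le c(r+\ell)$.

Let $(e,f)$ satisfy (1), where $e$ is an edge of $P_\mu$ starting at $p$, and $f$ is an edge of $Q_\mu$ starting at $q$. Call the cell *near* if $\operatorname{dist}(q,e)\le6U$, and *far* otherwise.

*Near cells.* Fix $f$. If $(e,f)$ is near, then $P_e$ meets $B(q,7U)$ by (S2). By (S1), it has length at least $\mu$ unless $e$ is the last edge. By $(\ast)$, the number of such edges $e$ is at most
$$1+c(1+7U/\mu)\le 9cU/\mu.$$

*Far cells.* Fix $e$, and fix a traversal of $P$ and $Q_\mu$ of cost at most $D+\mu\le2U$. It cuts $P$ into non-overlapping subcurves, one matched to each edge of $Q_\mu$.

If $(e,f)$ is far, then $f$ starts outside $B(p,6U)$ and, by (1), meets $B(p,U)$. So $f$ is longer than $5U$. The subcurve of $P$ matched to $f$ therefore has endpoints at least $5U-2\cdot2U=U$ apart, and it meets $B(p,3U)$. By $(\ast)$ with $\ell=U$ and $r=3U$, there are at most $4c$ such edges $f$.

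In total, at most $m\cdot9cU/\mu+n\cdot4c\le9cNU/\mu$ cells satisfy (1). ∎

## 5. The algorithm

```
L ← 0;  U ← U₀
while U > (1+ε)·L:
    δ ← (L+U)/2;  μ ← (U−L)/8
    if d_F(P_μ, Q_μ) ≤ δ  then  U ← δ + 2μ
                          else  L ← δ − 2μ
return U
```

*Proof of the Theorem.* If $D=0$, then $U_0=0$ by Lemma 1, and the algorithm returns $0$ at once. So assume $D>0$.

**Correctness.** Initially $L\le D\le U$, by Lemma 1. By (S2) and the triangle inequality,
$$|d_F(P_\mu,Q_\mu)-D|\le2\mu,$$
so both updates preserve $L\le D\le U$. On termination,
$$D\le U\le(1+\varepsilon)L\le(1+\varepsilon)D.$$

**Number of rounds.** Let $w=U-L$. Each round either lowers $U$ or raises $L$ by $w/4$, so it multiplies $w$ by exactly $3/4$. Initially $w\le2ND$, by Lemma 1. A round is executed only if $L<U/(1+\varepsilon)$, and then
$$w>\frac{\varepsilon U}{1+\varepsilon}\ge\frac{\varepsilon D}{2}.\tag{2}$$
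Hence there are at most $1+\log_{4/3}(4N/\varepsilon)$ rounds.

**Running time.** In every round, $U\ge D$ and $\mu,\delta\in(0,U]$, so Lemma 2 applies. Since $\mu=w/8$ and $U=L+w\le D+w$, the round takes time
$$O(dN+d\,c\,N\,U/\mu)=O\big(d\,c\,N\,(1+D/w)\big).$$
The values $D/w$ grow by a factor $4/3$ per round and, by (2), stay below $2/\varepsilon$. Their sum is therefore less than $8/\varepsilon$. Including the $O(dN)$ time to compute $U_0$, the total is
$$O\Big(d\,c\,N\Big(\log\frac N\varepsilon+\frac1\varepsilon\Big)\Big)=O\Big(d\,c\,N\Big(\log N+\frac1\varepsilon\Big)\Big).$$

The algorithm uses neither $c$ nor the identity of the packed curve. ∎

## References

[1] H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *International Journal of Computational Geometry & Applications* 5:75–91, 1995.

[2] L. Blank, A. Driemel, S. Har-Peled and M. Richter. The quick dog jumps the log. arXiv:2607.09917, 2026.

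[3] K. Bringmann and M. Künnemann. Improved approximation for Fréchet distance on $c$-packed curves matching conditional lower bounds. *International Journal of Computational Geometry & Applications* 27(1–2):85–120, 2017.

[4] K. Bringmann and W. Mulzer. Approximability of the discrete Fréchet distance. *Journal of Computational Geometry* 7(2):46–76, 2016.

[5] C. Colombe and K. Fox. Approximating the (continuous) Fréchet distance. *Proc. SoCG 2021*, 26:1–26:14.

[6] J. Conradi, I. van der Hoog, T. van der Horst and T. Ophelders. Computing the Fréchet distance when just one curve is $c$-packed: a simple almost-tight algorithm. arXiv:2508.10537, 2025.

[7] A. Driemel, S. Har-Peled and C. Wenk. Approximating the Fréchet distance for realistic curves in near linear time. *Discrete & Computational Geometry* 48(1):94–127, 2012.

[8] J. Gudmundsson, T. Mai and S. Wong. Approximating the Fréchet distance when only one curve is $c$-packed. *Proc. ISAAC 2024*, 37:1–37:14.
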